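\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{automata,positioning}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\lang}[1]{\mathcal L(#1)}
\newcommand{\goesto}[1]{\xrightarrow{#1}}
\newcommand{\id}{\mathit{id}}
\newcommand{\Prune}{\mathit{Prune}}
\newcommand{\disim}{\sqsubseteq^{\mathsf{di}}}
\newcommand{\sdisim}{\sqsubset^{\mathsf{di}}}
\newcommand{\bdsim}{\sqsubseteq^{\mathsf{bw\text{-}di}}}
\newcommand{\sbdsim}{\sqsubset^{\mathsf{bw\text{-}di}}}
\newcommand{\bwsim}{\sqsubseteq^{\mathsf{bw}}}
\newcommand{\sbwsim}{\sqsubset^{\mathsf{bw}}}
\newcommand{\diinc}{\subseteq^{\mathsf{di}}}
\newcommand{\sdiinc}{\subset^{\mathsf{di}}}
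\newcommand{\bdinc}{\subseteq^{\mathsf{bw\text{-}di}}}
\newcommand{\finc}{\subseteq^{\mathsf f}}
\newcommand{\sfinc}{\subset^{\mathsf f}}
\newcommand{\fwinc}{\subseteq^{\mathsf{fw}}}
\newcommand{\bwinc}{\subseteq^{\mathsf{bw}}}

\title{A short proof of the transition pruning theorem\\ for nondeterministic automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the main result of Clemente and Mayr on transition pruning: four combinations of forward and backward simulations and trace inclusions can each be used to delete transitions of a nondeterministic B\"uchi automaton (NBA) in parallel, with no change to its language. The original proof consists of four separate inductions. We replace them by the choice of one lexicographically maximal trace. The same argument covers nondeterministic finite automata (NFA).

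We also show that a supplementary rule of Clemente and Mayr, involving transient transitions, is false as stated, and we prove a corrected version.
\end{abstract}

\section{Introduction}\label{sec:intro}

A nondeterministic automaton often contains a transition $p \goesto{\sigma} r$ that is dominated by another one, $p' \goesto{\sigma} r'$, in that $p'$ has at least the past of $p$ and $r'$ has at least the future of $r$. One would like to delete all dominated transitions at once. This is delicate, because the reason why one transition is dominated may depend on another transition that is being deleted too.

\subsection{Transition pruning.}

Clemente and Mayr \cite{CM13,CM19} classified the standard ways of comparing pasts and futures according to whether parallel deletion is sound. Their main result, on which their reduction algorithm rests, gives four sound combinations \cite[Theorems~5.3--5.6]{CM19}. In each of them, one endpoint is compared by a trace inclusion and the other by the identity or a simulation. The result is restated as Theorem~\ref{thm:main} below. It generalizes the removal of `little brothers' \cite{BG03}.

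The proofs in \cite{CM13,CM19} treat the four combinations one at a time. Each has its own notion of a trace that is good up to step $i$, and its own induction on $i$. The most involved one also needs a family of preorders on traces, and uses its induction hypothesis twice in each step.

\subsection{Maximal traces.}

Our proof needs no such invariants. We give every state a numerical rank. Exchanging a dominated transition for a better one raises the rank at one endpoint, and lowers no rank on the side where a simulation is used. So if ranks are read starting from that side, the exchange is a lexicographic improvement, and a maximal trace admits no exchange. The identity is itself a simulation, so the four combinations differ only in the choice of rank and the direction of reading.

Several ingredients are taken from earlier work. Splicing traces while preserving the positions of accepting states, propagating a simulation along a trace, and concluding with K\"onig's Lemma all appear in \cite{CM13,CM19}. Almeida, Hol\'ik and Mayr \cite{AHM16} extended pruning to automata on finite trees, again case by case. As we recall it, their proof of the analogue of Theorem~\ref{thm:main}(3) takes a run that is maximal in a level-by-level order, which is the closest precursor of our argument. Fogarty, Kupferman, Wilke and Vardi \cite[Sec.~3]{FKWV13} use a path with a lexicographically maximal acceptance profile to justify deleting edges of a run DAG. Our contribution is the observation that one maximum, taken over a finite window that is read in either direction, proves all four cases for both infinite and finite words.

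\subsection*{Outline of the paper.}

Sec.~\ref{sec:prelim} contains the definitions. The main theorem is proved in Sec.~\ref{sec:NBA} and its version for NFA in Sec.~\ref{sec:NFA}. The only outside result used is K\"onig's Lemma. Sec.~\ref{sec:transient}, which the other proofs do not depend on, refutes and repairs the rule for transient transitions \cite[Theorem~5.7]{CM19}.

\section{Preliminaries}\label{sec:prelim}

We use the notation of \cite{CM19}. For a preorder $\sqsubseteq$, we write $p \sqsubset q$ when $p \sqsubseteq q$ holds and $q \sqsubseteq p$ does not, and likewise for $\subseteq$. A \emph{strict partial order} is irreflexive and transitive.

Fix an automaton $\A=(\Sigma,Q,I,F,\delta)$ with finite alphabet $\Sigma$, finite state set $Q$, initial states $I$, accepting states $F$, and transitions $\delta\subseteq Q\times\Sigma\times Q$. For a finite or infinite word $w=\sigma_0\sigma_1\cdots$, a \emph{$w$-trace} is a path $q_0\goesto{\sigma_0}q_1\goesto{\sigma_1}\cdots$, which we abbreviate to $q_0q_1\cdots$. It is \emph{initial} if $q_0\in I$, \emph{fair} if it visits $F$ infinitely often, and \emph{final} if it is finite and ends in $F$. The language $\lang\A$ consists of the words with an initial fair trace if $\A$ is an NBA, and of those with an initial final trace if $\A$ is an NFA.

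A trace $q_0q_1\cdots$ \emph{covers} a trace $p_0p_1\cdots$ if both read the same word and $p_j\in F$ implies $q_j\in F$ for every $j$. Covering is transitive, and a trace that covers a fair trace is fair.

\subsection{Trace inclusions and simulations.}

The forward and backward \emph{direct trace inclusions} are defined as follows.
\begin{itemize}
\item $p\diinc q$ if every infinite trace from $p$ is covered by a trace from $q$.
\item $p\bdinc q$ if every finite initial trace ending in $p$ is covered by an initial trace ending in $q$.
\end{itemize}
A relation $S\subseteq Q\times Q$ is a
\begin{itemize}
\item \emph{forward direct simulation} if, whenever $p\mathrel S q$, we have $p\in F\Rightarrow q\in F$, and for each $p\goesto\sigma p'$ there is $q\goesto\sigma q'$ with $p'\mathrel S q'$;
\item \emph{backward direct simulation} if, whenever $p\mathrel S q$, we have $p\in F\Rightarrow q\in F$ and $p\in I\Rightarrow q\in I$, and for each $p'\goesto\sigma p$ there is $q'\goesto\sigma q$ with $p'\mathrel S q'$.
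\end{itemize}
The identity $\id$ is a simulation of both kinds. The largest simulations of the two kinds are preorders, written $\disim$ and $\bdsim$. In \cite{CM19} they are defined, equivalently, by games on complete automata. Our proofs do not need completeness.

Let $p\mathrel S q$. Applying the definitions step by step gives the following.
\begin{itemize}
\item[(F)] If $S$ is a forward direct simulation, then every trace $p_0p_1\cdots$ from $p$ is covered by a trace $q_0q_1\cdots$ from $q$ with $p_j\mathrel S q_j$ for all $j$.
\item[(B)] If $S$ is a backward direct simulation, then every initial trace $p_0\cdots p_m$ ending in $p$ is covered by an initial trace $q_0\cdots q_m$ ending in $q$ with $p_j\mathrel S q_j$ for all $j$.
\end{itemize}

\subsection{Pruning.}

\begin{definition}[\cite{CM19}]
For $P\subseteq\delta\times\delta$, the automaton $\Prune(\A,P)$ results from $\A$ by deleting every transition $t$ such that $t\mathrel P t'$ for some $t'\in\delta$. We call $P$ \emph{good for pruning} (GFP) if $\Prune(\A,P)$ has the same language as $\A$. For relations $R_b,R_f$ on $Q$, let
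\[
P(R_b,R_f)=\{((p,\sigma,r),(p',\sigma,r'))\in\delta\times\delta \mid p\mathrel{R_b}p' \text{ and } r\mathrel{R_f}r'\}.
\]
\end{definition}

All state relations refer to $\A$, never to the pruned automaton. Deleting transitions cannot enlarge the language. So to prove GFP it suffices to show that no word is lost, and every subset of a GFP relation is GFP.

\section{Transition pruning via maximal traces}\label{sec:pruning}

\subsection{Pruning NBA}\label{sec:NBA}

\begin{lemma}\label{lem:rank}
Let $\A$ be an NBA, $S\subseteq Q\times Q$, and $\rho:Q\to\mathbb N$ a function such that $p\mathrel S q$ implies $\rho(p)\le\rho(q)$. Suppose that either
\begin{itemize}
\item[\textup{(a)}] $S$ is a backward direct simulation and $P\subseteq P(S,\diinc)$, or
\item[\textup{(b)}] $S$ is a forward direct simulation and $P\subseteq P(\bdinc,S)$.
\end{itemize}
If every pair $((p,\sigma,r),(p',\sigma,r'))\in P$ satisfies $\rho(p)<\rho(p')$ or $\rho(r)<\rho(r')$, then $P$ is GFP.
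\end{lemma}

\begin{proof}
Let $\B=\Prune(\A,P)$, and let $\hat\pi$ be an initial fair $w$-trace of $\A$. Call an initial $w$-trace of $\A$ \emph{admissible} if it covers $\hat\pi$. Fix $n\ge0$, and define the \emph{score} of an admissible trace $q_0q_1\cdots$ to be
\[
(\rho(q_0),\dots,\rho(q_n))\ \text{ in case (a)},\qquad
(\rho(q_n),\dots,\rho(q_0))\ \text{ in case (b)}.
\]
There are finitely many scores and $\hat\pi$ is admissible, so some admissible trace $\pi=q_0q_1\cdots$ has the lexicographically greatest score. We claim that its first $n$ transitions belong to $\B$.

Suppose not, so that $(q_i,\sigma_i,q_{i+1})\mathrel P(q'_i,\sigma_i,q'_{i+1})$ for some $i<n$. Extend the second transition in both directions to an initial trace $\pi'=q'_0q'_1\cdots$ that covers $\pi$:
\begin{itemize}
\item[(a)] Obtain $q'_0\cdots q'_i$ from (B), and the rest from $q_{i+1}\diinc q'_{i+1}$. Then $\rho(q_j)\le\rho(q'_j)$ for all $j\le i$.
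\item[(b)] Obtain $q'_0\cdots q'_i$ from $q_i\bdinc q'_i$, and the rest from (F). Then $\rho(q_j)\le\rho(q'_j)$ for all $j\ge i+1$.
\end{itemize}
By hypothesis, $\rho$ increases strictly at position $i$ or $i+1$. In both cases, no entry of the score that precedes this one has decreased. So $\pi'$ is admissible and has a greater score than $\pi$, a contradiction.

Thus, for every $n$, the prefix of $\hat\pi$ of length $n$ is covered by an initial trace of $\B$. These covering traces are closed under prefixes, and there are finitely many of each length. By K\"onig's Lemma, $\hat\pi$ is covered by an infinite initial trace of $\B$. That trace is fair, so $w\in\lang\B$.
\end{proof}

\begin{theorem}[{Clemente and Mayr \cite[Theorems~5.3--5.6]{CM19}}]\label{thm:main}
On every NBA, each of the following relations is GFP:
\begin{enumerate}
\item[\textup{(1)}] $P(\id,R)$, for any strict partial order $R$ contained in $\diinc$;
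\item[\textup{(2)}] $P(R,\id)$, for any strict partial order $R$ contained in $\bdinc$;
\item[\textup{(3)}] $P(\sbdsim,\diinc)$;
\item[\textup{(4)}] $P(\bdinc,\sdisim)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a simulation $S$ and a preorder $\preceq$ containing it as follows.
\[
\begin{array}{c|cccc}
 & (1) & (2) & (3) & (4)\\ \hline
\text{case of Lemma~\ref{lem:rank}} & \text{(a)} & \text{(b)} & \text{(a)} & \text{(b)}\\
S & \id & \id & \bdsim & \disim\\
\preceq & R\cup\id & R\cup\id & \bdsim & \disim
\end{array}
\]
Let $\rho(q)$ be the number of states $p$ with $p\preceq q$. Then $\rho$ does not decrease along $\preceq$, and it increases strictly along $\prec$. Each of the four relations compares one endpoint by $\prec$, so Lemma~\ref{lem:rank} applies.
\end{proof}

Every positive entry of the classification in \cite[Table~2]{CM19} is a subset of one of these relations. The negative entries are established there by examples, which we do not repeat.

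\begin{remark}
Clemente and Mayr ask whether (1) and (3) have a common generalization. Lemma~\ref{lem:rank}(a) is one criterion that yields both, and Lemma~\ref{lem:rank}(b) does the same for (2) and (4). In general there is no single GFP \emph{relation} containing both, since $P(\id,\sdisim)\cup P(\sbdsim,\id)$ need not be GFP \cite[Fig.~5(b)]{CM19}.
\end{remark}

\subsection{Pruning NFA}\label{sec:NFA}

On finite words, acceptance matters only at the end of a trace, and coarser relations can be used. Write $p\fwinc q$ if every word with a final trace from $p$ has one from $q$. Write $p\bwinc q$ if every word with an initial trace ending in $p$ has one ending in $q$. A \emph{backward simulation} is defined like a backward direct simulation without the condition on $F$. The largest one is the preorder $\bwsim$.

\begin{theorem}[{Clemente and Mayr \cite[Theorems~5.8--5.11]{CM19}}]\label{thm:NFA}
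Theorem~\ref{thm:main} holds on every NFA, with $\fwinc$, $\bwinc$ and $\sbwsim$ in place of $\diinc$, $\bdinc$ and $\sbdsim$.
\end{theorem}

\begin{proof}
In the proof of Lemma~\ref{lem:rank}, take $n=|w|$ and let the admissible traces be the initial final $w$-traces. The spliced trace $\pi'$ is again admissible. In case (a), it is initial because the backward simulation $S$ respects $I$, and final by $\fwinc$. In case (b), it is initial by $\bwinc$, and final because $S$ respects $F$. The comparison of scores is unchanged, so a trace of greatest score lies entirely in $\B$. Now choose $S$ and $\rho$ as for Theorem~\ref{thm:main}, with $\bwsim$ in place of $\bdsim$.
\end{proof}

\subsection{Transient transitions}\label{sec:transient}

We return to NBA. Write $p\finc q$ if every word with a fair trace from $p$ has one from $q$. A transition is \emph{transient} if no trace of $\A$ uses it twice. Let $P_t(\id,R)$ consist of those pairs $(t,t')\in P(\id,R)$ in which $t'$ is transient. The relation $P_t(\id,\sfinc)$ goes back to Somenzi and Bloem \cite{SB00}. Theorem~5.7 of \cite{CM19} asserts that the union
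\[
R_t=P(\id,\sdiinc)\cup P_t(\id,\sfinc)
\]
is GFP. This fails for the complete NBA in Fig.~\ref{fig:transient}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[on grid,node distance=2.4cm,initial text=,>=stealth,
  every state/.style={minimum size=7mm}]
\node[state,initial] (p) {$p$};
\node[state] (s) [right=of p] {$s$};
\node[state,accepting] (q) [right=of s] {$q$};
\node[state] (z) [right=of q] {$z$};
\path[->]
 (p) edge[loop above] node {$a,b$} ()
 (p) edge[dashed] node[above] {$a,b$} (s)
 (p) edge[dashed,bend right=35] node[below] {$a,b$} (q)
 (s) edge node[above] {$a,b$} (q)
 (q) edge[loop above] node {$a$} ()
 (q) edge node[above] {$b$} (z)
 (z) edge[loop above] node {$a,b$} ();
\end{tikzpicture}
\caption{$R_t$ is not GFP. Here $I=\{p\}$, $F=\{q\}$, and $R_t$ deletes the dashed transitions.}
\label{fig:transient}
\end{figure}

With $\Sigma=\{a,b\}$, the languages accepted from $q$, $s$ and $p$ are
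\[
\{a^\omega\}\ \subsetneq\ \Sigma a^\omega\ \subsetneq\ \Sigma^*a^\omega .
\]
Thus $q\sfinc s\sfinc p$. Moreover, $\id\cup\{(s,p)\}$ is a forward direct simulation, so $s\sdisim p$ and $s\sdiinc p$. For each letter $\sigma$, the transition $(p,\sigma,s)$ is transient, and hence
\[
(p,\sigma,q)\mathrel{R_t}(p,\sigma,s)\mathrel{R_t}(p,\sigma,p).
\]
After pruning, no transition leads from $p$ to another state, and the language is empty. The example also refutes the variant with $\sdisim$ in place of $\sdiinc$ stated in \cite{CM13}.

The proof in \cite{CM19} assumes that fair inclusion has not been used on a part of a trace that contains no transient transition. But a chain of replacements can pass through a transient transition without ending there. It is enough to exclude this.

\begin{theorem}\label{thm:transient}
Let $R$ and $R'$ be strict partial orders contained in $\diinc$ and $\finc$, respectively. Let $T$ be the set of transient transitions of $\A$ that survive pruning with $P(\id,R)$. Then
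\[
P=P(\id,R)\cup\{(t,t')\in P(\id,R')\mid t'\in T\}
\]
is GFP on NBA. In particular, taking $R=\emptyset$, the relation $P_t(\id,R')$ is GFP.
\end{theorem}

\begin{proof}
Let $\B=\Prune(\A,P)$ and $w\in\lang\A$. Call a finite initial trace of $\B$ \emph{extendable} if it is a prefix of a fair $w$-trace of $\A$. There is one of length $0$, and no trace contains more than $|\delta|$ transient transitions. So we can choose an extendable trace $\alpha$ with the greatest number of them.

Apply Theorem~\ref{thm:main}(1) with the last state of $\alpha$ as the only initial state; this change does not affect $\diinc$. It extends $\alpha$ to a fair $w$-trace $\pi$ whose transitions all survive $P(\id,R)$. We claim that $\pi$ lies in $\B$.

Otherwise, let $(p,\sigma,r)$ be the first transition of $\pi$ outside $\B$. It comes after $\alpha$, and there is $(p,\sigma,r')\in T$ with $r\mathrel{R'}r'$. Choose such an $r'$ that is $R'$-maximal. Then $(p,\sigma,r')$ belongs to $\B$. Since $r\finc r'$, the part of $\pi$ before $(p,\sigma,r)$, followed by $(p,\sigma,r')$, is extendable. It has more transient transitions than $\alpha$, a contradiction.
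\end{proof}

The reduction algorithm in \cite[Sec.~7.1]{CM19} lists the transient rule as a separate pruning relation, of the form $P_t(\id,R')$. Used on its own, that rule is sound by Theorem~\ref{thm:transient}.

\section{Conclusion and Future Work}\label{sec:conclusion}

The four pruning rules of Clemente and Mayr, on infinite and on finite words, follow from one lexicographic maximum. The argument also shows why one endpoint is compared by a simulation: this keeps the ranks from falling on one whole side of an exchange, which a trace inclusion does not guarantee. Since Lemma~\ref{lem:rank} allows any simulation and any compatible rank, it would be interesting to see whether other choices prune more transitions in practice.

\end{document}
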